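# Leray's structure theorem and the final motion of a rigid body in a viscous fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rigid body of arbitrary shape moves freely in a Navier–Stokes fluid filling the rest of $\mathbb R^3$. For every datum $u_0$ of finite energy we construct a weak solution satisfying the strong energy inequality. We prove weak–strong uniqueness and obtain Leray's structure theorem in full. We then determine the final motion of the body for every such solution, with no smallness or decay assumption. The energy tends to zero, the total rotation is finite, and the velocity of the centre of mass differs from $(e^{t\Delta}u_0)(0)$ by an integrable function of time. So the orientation always converges, while the position converges exactly when an explicit integral of the datum does. For generic data the trajectory is dense in $\mathbb R^3$. For integrable data we find the exact $t^{-3/2}$ asymptotics of the velocity of the body.

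## 1. Introduction

### 1.1 The problem

Let $\mathcal B\subset\mathbb R^3$ be the closure of a smooth bounded domain, with $\Omega=\mathbb R^3\setminus\mathcal B$ connected. The body has mass $m>0$, positive definite inertia tensor $I$, and centre of mass at the origin. In the frame attached to the body the equations are
$$
\begin{aligned}
&u_t+(u-V)\cdot\nabla u+\omega\times u=\Delta u-\nabla p,\qquad \operatorname{div}u=0\quad\text{in }\Omega,\\
&u=V:=\xi+\omega\times x\quad\text{on }\partial\Omega,\\
&m(\dot\xi+\omega\times\xi)=-\int_{\partial\Omega}\mathbb T\nu,\qquad
I\dot\omega+\omega\times I\omega=-\int_{\partial\Omega}x\times\mathbb T\nu .
\end{aligned}\tag{1.1}
$$
Here $\mathbb T=2\mathbb Du-p\,\mathrm{Id}$, $\mathbb Du$ is the symmetric gradient, and $\nu$ points out of $\Omega$. The orientation $Q(t)\in SO(3)$ and the position $h(t)$ of the body are given by
$$\dot Qx=Q(\omega\times x),\qquad \dot h=Q\xi,\qquad Q(0)=\mathrm{Id},\quad h(0)=0 .$$

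We extend $u$ by $V$ inside $\mathcal B$. Unless a domain is shown, space integrals and the norms $\|\cdot\|_r$, $\|\cdot\|_{H^k}$ are taken over $\mathbb R^3$. Set
$$\mathcal H=\{u\in L^2(\mathbb R^3):\ \operatorname{div}u=0,\ u|_{\mathcal B}\text{ is a rigid field }V_u=\xi_u+\omega_u\times x\},\qquad \mathcal V=\mathcal H\cap H^1 ,$$
and let $\mathcal V_c$ consist of the compactly supported elements of $\mathcal V$. Define
$$
\begin{aligned}
(u,\varphi)&=\int_\Omega u\cdot\varphi+\langle V_u,V_\varphi\rangle,\qquad \langle V_u,V_\varphi\rangle=m\xi_u\cdot\xi_\varphi+I\omega_u\cdot\omega_\varphi,\\
a(u,\varphi)&=\int\nabla u:\nabla\varphi=2\int_\Omega\mathbb Du:\mathbb D\varphi,\\
N(u,\varphi)&=\int_\Omega(u\cdot\nabla u)\cdot\varphi+m(\omega_u\times\xi_u)\cdot\xi_\varphi+(\omega_u\times I\omega_u)\cdot\omega_\varphi .
\end{aligned}
$$
The energy norm $\|u\|=(u,u)^{1/2}$ is equivalent to $\|u\|_2$. We write $[X,w]=X\cdot\nabla w-w\cdot\nabla X$.

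A **weak solution** on an interval $J$ is a weakly continuous map $u:J\to\mathcal H$, with $u\in L^2_{\rm loc}(J;\mathcal V)$, such that
$$\frac d{dt}(u,\varphi)+a(u,\varphi)+N(u,\varphi)=([V_u,u],\varphi)\qquad\text{for all }\varphi\in\mathcal V_c .\tag{1.2}$$
It is **strong** on a compact interval $J$ if also $u\in L^\infty(J;\mathcal V)\cap L^2(J;H^2(\Omega))$. Strong solutions satisfy (1.1) almost everywhere (Lemma 3.1).

A **Leray solution** is a weak solution on $[0,\infty)$ that satisfies the strong energy inequality
$$\|u(t)\|^2+2\int_s^t\|\nabla u\|_2^2\le\|u(s)\|^2\qquad\text{for }s=0\text{ and a.e. }s>0,\text{ and all }t\ge s. \tag{1.3}$$

### 1.2 Previous results

Serre [Se] constructed weak solutions satisfying (1.3) for $s=0$. Local strong solutions are due to Galdi and Silvestre [GS], and global ones for small data to Cumsille and Takahashi [CT]. The main obstacle in (1.1) is the unbounded coefficient in $(\omega\times x)\cdot\nabla u$.

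For large data the best result is that of Maremonti and Palma [MP2]. Assuming $u_0\in\mathcal V$, $|x|\nabla u_0\in L^2$ and $\operatorname{curl}u_0\in L^1$, they construct one weak solution that is strong near $t=0$ and after a time that is exponentially large in the data. They leave open the strong energy inequality and any regularity at intermediate times. Their uniqueness theorem [MP1] needs a weighted condition on the strong solution. In bounded containers, uniqueness theorems of this type are proved in [GlS, MNR].

The large-time behaviour has been studied for small data.

- Ervedoza, Maity and Tucsnak [EMT] treat a ball, and Maity and Tucsnak [MT] a general body. They obtain decay rates and show that the centre of mass travels a finite distance for small, suitably integrable data.
- Galdi [G2] proves that $\|\nabla u\|_2$, $\xi$ and $\omega$ tend to zero for data small in $H^1$.
- Galdi and Maremonti [GM] prove that $\|u(t)\|\to0$ for such data, with the rate $t^{-(2-q)/(4q)}$ if $u_0\in L^q$, $1<q<2$. In [MP2] this rate, with $q>3/2$, is transferred to the solution constructed there.

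### 1.3 New results

**Theorem A (structure theorem).** *Let $u_0\in\mathcal H$.*

1. *There is a Leray solution with $u(0)=u_0$.*
2. *Let $u$ be a weak solution satisfying (1.3) for $s=0$, and let $v$ be a strong solution on $[0,T]$ with the same datum. Then $u=v$ on $[0,T]$.*
3. *For every Leray solution with datum $u_0$ there is a compact set $\Sigma\subset[0,C\|u_0\|^4]$, of zero $\frac12$-dimensional Hausdorff measure, such that $u$ is strong on every compact interval in $[0,\infty)\setminus\Sigma$. The constant $C$ depends only on $\mathcal B,m,I$. If $u_0\in\mathcal V$, then $0\notin\Sigma$.*

This settles the problems left open in [MP2], removes all the extra hypotheses on the datum, and recovers Leray's bound on the last singular time.

Below, $e^{t\Delta}$ is the heat semigroup of the whole space $\mathbb R^3$.

**Theorem B (final motion).** *For every $u_0\in\mathcal H$ and every Leray solution with this datum, $\|u(t)\|\to0$ as $t\to\infty$, and*
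$$\int_t^\infty|\omega(\tau)|\,d\tau=o(t^{-1/4}),\qquad\qquad \int_0^\infty\big|\dot h(t)-(e^{t\Delta}u_0)(0)\big|\,dt<\infty .$$
*In particular, $Q(t)$ converges, and for some $h_*\in\mathbb R^3$*
$$h(t)=\int_0^t(e^{\tau\Delta}u_0)(0)\,d\tau+h_*+o(1).\tag{1.4}$$

Whether the position converges is therefore decided by the heat flow of $u_0$. It does not depend on $m$, on $I$, or on the choice of Leray solution. To our knowledge, the convergence of $Q$ for general finite-energy data and formula (1.4) are new even for a ball and small data.

**Corollary C.** *The following statements hold for all Leray solutions with the indicated data.*

1. *If $u_0\in\mathcal H$ and $u_0/|x|\in L^1$, the trajectory has finite length. This covers $u_0\in\mathcal H\cap L^q$ for $1\le q<3/2$.*
2. *There are smooth data, arbitrarily small in $H^1\cap L^{3/2}$, for which $|h(t)|\to\infty$.*
3. *For $u_0$ in a dense $G_\delta$ subset of $\mathcal H$, the trajectory $\{h(t):t\ge0\}$ is dense in $\mathbb R^3$.*

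**Theorem D (rates and long-time tail).** *Let $u$ be a Leray solution, and suppose that $\|e^{t\Delta}u_0\|_2=O(t^{-\alpha})$ with $0<\alpha\le3/4$. Then*
$$\|u(t)\|=O(t^{-\alpha}),\qquad|\dot h(t)|=O(t^{-\alpha-3/4}),\qquad\int_t^\infty|\omega|=O(t^{-\alpha-1/4}).$$
*If $\alpha=3/4$ and $\mu_0=m\xi_{u_0}-\int_{\mathcal B}u_0$, then*
$$\dot h(t)=(e^{t\Delta}u_0)(0)+\tfrac23(4\pi t)^{-3/2}\mu_0+o(t^{-3/2}).\tag{1.5}$$
*In particular, if $u_0\in L^1$, then*
$$\lim_{t\to\infty}(4\pi t)^{3/2}\,\dot h(t)=\frac23\Big(m\xi_{u_0}+\int_\Omega u_0\Big).$$

For $u_0\in L^q$, $1\le q<2$, one can take $\alpha=3(2-q)/(4q)$. This is the heat-equation exponent, three times the exponent in [GM], and no smallness is needed. The last formula is the long-time tail of Alder and Wainwright [AW], classically derived from the linearized equations [HM].

### 1.4 Methods

There are three main ingredients.

The first is a solenoidal truncation that commutes with rotations. It handles the unbounded coefficient, and it gives (1.3) without estimating the pressure. For a fixed obstacle, (1.3) is proved using pressure estimates in [MS].

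The second is the homogeneous estimate $\|\nabla^2u\|_{L^2(\Omega)}\le C\|Au\|$ for the fluid–body Stokes operator $A$. It is false for a fixed obstacle. It holds here because a free body exerts no net force on a steady Stokes flow.

The third is a comparison of $u$ with the whole-space heat flow, restarted at a large time.

Several other ideas are borrowed. The covering argument is that of Leray [L] and Scheffer [Sch]. The change of variables in Section 3 is a variant of those in [IW, CT, GlS]. The $H^1$ identity follows [GS, G2], and the frequency splitting in Theorem D follows Schonbek [Sb] and Wiegner [W]. The only result on the nonlinear system (1.1) that we use is the local existence theorem of [GS].

## 2. Preliminaries

Fix $r_0\ge1$ with $\mathcal B\subset B_{r_0}$, and put $B_*=B_{2r_0}$. For a rigid field $V=\xi+\omega\times x$ write $|V|=|\xi|+|\omega|$. We use freely that $|V_u|\le C\|u\|_r$ for $1\le r\le\infty$. Hence $|V_u|\le C\|\nabla u\|_2$ on $\mathcal V$.

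### 2.1 Frames and algebraic identities

For rigid $V$ we have
$$[V,w]=\xi\cdot\nabla w+L_\omega w,\qquad L_\omega w=(\omega\times x)\cdot\nabla w-\omega\times w .$$
The operator $L_\omega$ generates rotations of vector fields. Brackets of solenoidal fields are solenoidal. For a second rigid field $X=\xi'+\omega'\times x$,
$$[V,X]=\omega'\times\xi-\omega\times\xi'+(\omega'\times\omega)\times x \tag{2.1}$$
is again rigid.

Put $D_t=\partial_t-[V,\cdot\,]$. A field $W$ in the inertial frame has the body-frame version $w(t,x)=Q^TW(t,h+Qx)$, and $D_tw$ is the body-frame version of $\partial_tW$.

For rigid fields define the trilinear form
$$\beta(V;X,Y)=\int_{\partial\Omega}(V\cdot\nu)\,X\cdot Y+\langle[V,X],Y\rangle+\langle X,[V,Y]\rangle .$$
It is symmetric in $X,Y$. Also $\beta(V;V,V)=0$, because $V\cdot\nabla|V|^2=0$. Integration by parts and (2.1) give, for $u\in\mathcal V$,
$$([V,u],\varphi)+(u,[V,\varphi])=\beta(V;V_u,V_\varphi)\qquad(\varphi\in\mathcal V_c),\tag{2.2}$$
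$$N(u,\varphi)=\beta(V_u;V_u,V_\varphi)-c(u,\varphi),\qquad c(u,\varphi):=\int(u\cdot\nabla\varphi)\cdot u\qquad(\varphi\in\mathcal V).\tag{2.3}$$
In particular,
$$N(u,u)=0,\qquad|N(u,\varphi)|\le C\|u\|_4^2\|\nabla\varphi\|_2 .\tag{2.4}$$

### 2.2 A truncation that commutes with rotations

Let $\chi\in C_c^\infty(B_2)$ be radial, with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Put $\chi_\lambda=\chi(\cdot/\lambda)$ for $\lambda\ge r_0$. For solenoidal $\Phi\in L^2_{\rm loc}$ let
$$\Phi^\sharp(x)=\int_0^1\tau\,\Phi(\tau x)\,d\tau .$$
Poincaré's formula reads $\operatorname{curl}(\Phi^\sharp\times x)=\Phi$. Minkowski's inequality gives $\|\Phi^\sharp\|_{H^k(B_r)}\le2\|\Phi\|_{H^k(B_r)}$ for $0<r\le\infty$. Define
$$S_\lambda\Phi=\operatorname{curl}(\chi_\lambda\Phi^\sharp\times x)=\chi_\lambda\Phi+\nabla\chi_\lambda\times(\Phi^\sharp\times x).$$
The following properties are read off from this formula.

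- $S_\lambda\Phi$ is solenoidal, is supported in $B_{2\lambda}$, and equals $\Phi$ on $B_\lambda$.
- $\|S_\lambda\Phi\|_{H^k}\le C_k\|\Phi\|_{H^k(B_{2\lambda})}$. If $\Phi\in H^k$, then $S_\lambda\Phi\to\Phi$ in $H^k$ as $\lambda\to\infty$.
- $S_\lambda$ commutes with rotations, hence with every $L_\omega$.

Write $S=S_{r_0}$. The space $\mathcal V_c$ is dense in $\mathcal V$. It is also dense in $\mathcal H$. Indeed, $u-SV_u$ is solenoidal and vanishes on $\mathcal B$, so it is an $L^2$ limit of solenoidal fields in $C_c^\infty(\Omega)$.

Let $\bar\Phi$ be the mean of $\Phi$ over $B_*$, and define the corrector
$$E\Phi=S(\Phi-\bar\Phi).$$
Then $\Phi-E\Phi$ equals the constant $\bar\Phi$ near $\mathcal B$ and equals $\Phi$ outside $B_*$. The operator $E$ also commutes with rotations. So for $K=S_\lambda$ or $K=E$,
$$D_tK\Phi=KD_t\Phi+K(\xi\cdot\nabla\Phi)-\xi\cdot\nabla K\Phi .\tag{2.5}$$
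Poincaré's inequality gives $\|E\Phi\|_{H^1}\le C\|\nabla\Phi\|_{L^2(B_*)}$. Together with (2.5), it also gives
$$\|E\Phi\|_{H^2}+\|D_tE\Phi\|_2\le C(1+|\xi|)\|\nabla\Phi\|_{H^1(B_*)}\qquad\text{if }D_t\Phi=\pm\Delta\Phi .\tag{2.6}$$

**Lemma 2.1.** *Let $u$ be a weak solution on $[s,t]$ and $V=V_u$. If $\varphi\in L^\infty(s,t;\mathcal V)$ and $D_t\varphi\in L^2(s,t;\mathcal H)$, then*
$$(u,\varphi)\Big|_s^t=\int_s^t\big[(u,D_t\varphi)-a(u,\varphi)+c(u,\varphi)\big].$$

*Proof.* We have $\varphi_t\in L^2(s,t;L^2_{\rm loc})$. So $\varphi$ is continuous in $L^2_{\rm loc}$ and bounded in $\mathcal V$ at every time.

The field $S_\lambda\varphi$ has fixed compact support and lies in $L^\infty(s,t;\mathcal V)\cap H^1(s,t;\mathcal H)$. Since $\|u\|_4^2\in L^{4/3}(s,t)$, mollification in time shows that it may be used in (1.2). By (2.2) and (2.3), the identity holds for $S_\lambda\varphi$.

By (2.5), $D_tS_\lambda\varphi\to D_t\varphi$ in $L^2(s,t;\mathcal H)$. Let $\lambda\to\infty$ and use dominated convergence. ∎

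### 2.3 The homogeneous elliptic estimate

Let $A\ge0$ be the self-adjoint operator in $\mathcal H$ associated with the closed form $a$ on $\mathcal V$. If $Au=f$, then $-\Delta u+\nabla p=f$ in $\Omega$ for some $p$, and $u=V_u$ on $\partial\Omega$. So $u\in H^2(\Omega)$ by Stokes regularity.

Conversely, every $u\in\mathcal V\cap H^2(\Omega)$ lies in $D(A)$. Indeed, Green's formula and density give
$$(Au,g)=-\int_\Omega\Delta u\cdot g+\int_{\partial\Omega}\partial_\nu u\cdot V_g+\int_{\mathcal B}\nabla u:\nabla V_g\qquad(g\in\mathcal H).\tag{2.7}$$
Traces of derivatives are always taken from $\Omega$.

**Lemma 2.2.** *For $u\in D(A)$,*
$$\|\nabla^2u\|_{L^2(\Omega)}+\|\nabla u\|_6\le C\|Au\|,\tag{2.8}$$
$$\|u\|_\infty^2+\|\nabla u\|^2_{L^2(\partial\Omega)}\le C\|\nabla u\|_2\|Au\| .\tag{2.9}$$

*Proof.* We use two classical facts about the exterior Stokes system $-\Delta w+\nabla p=f$, $\operatorname{div}w=0$.

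(a) [G1, Lemma V.4.3.] If $\nabla^2w\in L^2(\Omega)$, with no decay required of $w$, then
$$\|\nabla^2w\|_{L^2(\Omega)}\le C\big(\|f\|_{L^2(\Omega)}+\|w\|_{H^{3/2}(\partial\Omega)}+\|w\|_{L^2(\Omega\cap B_*)}+\|p\|_{L^2(\Omega\cap B_*)}\big).$$

(b) [G1, Theorem V.3.2.] Suppose that, outside a ball, $f=0$, $w\in L^6$ and $\nabla w\in L^2$. Then, up to $O(|x|^{-2})$, $w$ is the Stokeslet determined by the net force $\int_{|x|=\lambda}\mathbb T(w,p)\nu$.

*Step 1: $\|\nabla u\|_{L^2(B_*)}\le C\|Au\|$.* Let $\dot{\mathcal V}$ be the Hilbert space, with scalar product $a$, of solenoidal fields $\Psi\in L^6$ that have $\nabla\Psi\in L^2$ and are rigid on $\mathcal B$. Given a matrix field $F\in L^2(B_*)$, let $\Psi\in\dot{\mathcal V}$ solve
$$a(\Psi,\varphi)=\int_{B_*}F:\nabla\varphi\qquad\text{for all }\varphi\in\dot{\mathcal V}.$$
Outside $\overline{B_*}$, the field $\Psi$ solves the homogeneous Stokes system.

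Take $\varphi=S_\lambda e$, with $e$ a constant vector and $\lambda>2r_0$. The right side vanishes. The left side is $2\int_{|x|>\lambda}\mathbb D\Psi:\mathbb D\varphi$, which equals $e\cdot\int_{|x|=\lambda}\mathbb T\nu$. So the net force is zero.

By (b), $\Psi=O(|x|^{-2})$, and hence $\Psi\in\mathcal V$. The closed graph theorem gives $\|\Psi\|\le C\|F\|_{L^2(B_*)}$. Therefore
$$\int_{B_*}F:\nabla u=a(\Psi,u)=(\Psi,Au)\le C\|F\|_{L^2(B_*)}\|Au\| ,$$
which proves the claim.

*Step 2.* Apply (a) to $w=u-\xi_u$ and $f=Au$, with $p$ of mean zero on $\Omega\cap B_*$. Since $w=\omega_u\times x$ on $\mathcal B$, Poincaré's inequality bounds the two terms containing $w$ by $C\|\nabla u\|_{L^2(B_*)}$. Nečas' inequality gives
$$\|p\|_{L^2(\Omega\cap B_*)}\le C\|\nabla p\|_{H^{-1}(\Omega\cap B_*)}\le C\big(\|Au\|+\|\nabla u\|_{L^2(B_*)}\big).$$
With Step 1, this bounds $\|\nabla^2u\|_{L^2(\Omega)}$. The bound for $\|\nabla u\|_6$ follows from Sobolev's inequality in $\Omega$ and Step 1, since $\nabla u$ is constant on $\mathcal B$.

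Finally, (2.9) follows from $\|u\|_\infty^2\le C\|u\|_6\|\nabla u\|_6$ and the multiplicative trace inequality on $\Omega\cap B_*$. ∎

### 2.4 Energy identities

**Lemma 2.3.** *Let $V(t)$ be a rigid field with $|V|\in L^\infty(J)$, where $J$ is a compact interval. Let $z\in L^\infty(J;\mathcal V)\cap L^2(J;D(A))$ and $g:=D_tz\in L^2(J;\mathcal H)$. Then $z\in C(J;\mathcal V)$, the functions $\|z\|^2$ and $\|\nabla z\|_2^2$ are absolutely continuous, and*
$$\tfrac12\tfrac d{dt}\|z\|^2=(g,z)+\tfrac12\beta(V;V_z,V_z),\tag{2.10}$$
$$\Big|\tfrac12\tfrac d{dt}\|\nabla z\|_2^2-(g,Az)\Big|\le C|V|\,\|\nabla z\|_2\|Az\| .\tag{2.11}$$

*Proof.* We have $z_t=g+[V,z]\in L^2(J;L^2_{\rm loc})$ and $\dot V_z=V_g+[V,V_z]\in L^2(J)$. By interpolation, $z\in C(J;H^1_{\rm loc})$.

Let $\zeta=\chi_\lambda$. Since $\zeta$ is radial, $V\cdot\nabla\zeta=\xi\cdot\nabla\zeta=O(1/\lambda)$. Since $\nabla V$ is skew, the pointwise identities
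$$[V,z]\cdot z=\tfrac12V\cdot\nabla|z|^2,\qquad\nabla[V,z]:\nabla z=\tfrac12V\cdot\nabla|\nabla z|^2\tag{2.12}$$
hold in $\Omega$ and in $\mathcal B$. Differentiating $\int_\Omega\zeta|z|^2+\langle V_z,V_z\rangle$ and letting $\lambda\to\infty$ gives (2.10).

Next, mollification in time gives
$$\frac12\frac d{dt}\int\zeta|\nabla z|^2=-\int_\Omega z_t\cdot\operatorname{div}(\zeta\nabla z)+\int_{\partial\Omega}\dot V_z\cdot\partial_\nu z+\int_{\mathcal B}\nabla\dot V_z:\nabla z .$$
Insert the formulas for $z_t$ and $\dot V_z$, integrate in time, and let $\lambda\to\infty$. By (2.7), the terms containing $g$ give $(g,Az)$. By (2.12) and integration by parts, the remaining terms give
$$\int_{\partial\Omega}\Big[\tfrac12(V\cdot\nu)|\nabla z|^2-\big(V\cdot\nabla(z-V_z)\big)\cdot\partial_\nu z\Big].$$
Now (2.9) proves (2.11). Weak continuity and continuity of the norms give $z\in C(J;\mathcal V)$. ∎

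## 3. Strong solutions and weak–strong uniqueness

For $u\in D(A)$ define $\mathcal Nu\in\mathcal H$ by $(\mathcal Nu,\varphi)=N(u,\varphi)$. Then
$$\|\mathcal Nu\|\le C\|u\|_\infty\|\nabla u\|_2\le C\|\nabla u\|_2^{3/2}\|Au\|^{1/2}.\tag{3.1}$$

**Lemma 3.1.** *A strong solution satisfies*
$$D_tu=-Au-\mathcal Nu\qquad(V=V_u).\tag{3.2}$$
*It satisfies (1.1) a.e., with $\nabla p\in L^2(J;L^2(\Omega))$. It also satisfies the energy equality, and*
$$\tfrac12\tfrac d{dt}\|\nabla u\|_2^2+\|Au\|^2\le C\|\nabla u\|_2^{3/2}\|Au\|^{3/2}.\tag{3.3}$$

*Proof.* For $s<t$ put
$$f=u(t)-u(s)-\int_s^t\big([V_u,u]-Au-\mathcal Nu\big).$$
This field is solenoidal and rigid on $\mathcal B$, and $f/(1+|x|)\in L^2$. By (1.2), it is orthogonal to $\mathcal V_c$. So in $\Omega$ it is the gradient of a harmonic function.

The mean value property gives $f=O(|x|^{-1/2})$. Expansion in spherical harmonics then gives $f=O(|x|^{-2})$. Hence $f\in\mathcal H$, and so $f=0$. This is (3.2).

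In $\Omega$, the field $Au+\Delta u+\mathcal Nu-u\cdot\nabla u$ is orthogonal to solenoidal test fields, so it is a gradient $\nabla p\in L^2(J;L^2(\Omega))$. This gives the fluid equation. Taking $\varphi=SX$ in (1.2), with $X$ rigid, gives the equations of the body.

The last two assertions follow from Lemma 2.3, (2.4), (3.1) and $|V_u|\le C\|u\|_\infty$. ∎

**Proof of Theorem A(2).** In this proof, constants may depend on $T$ and on $\sup_{[0,T]}\|v\|_{H^1}$. The operator $D_t$ is formed with $V=V_u$.

*Step 1: matching the two frames at infinity.* Let $Q_u,Q_v$ be the two orientations, and put $R=Q_u^TQ_v$. Then $R(0)=\mathrm{Id}$ and
$$\dot RR^Tx=(R\omega_v-\omega_u)\times x .\tag{3.4}$$
Fix a small $\varepsilon_0>0$. Let $[0,T']\subset[0,T]$ be the maximal interval on which $|R-\mathrm{Id}|\le\varepsilon_0$. On it define
$$\Theta(t,x)=\exp\big((1-\chi_{r_0}(x))\log R(t)\big)\,x .$$
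This map rotates each sphere $|x|=\text{const}$, so it is a volume-preserving diffeomorphism. It is the identity on $B_{r_0}$ and equals $R$ outside $B_*$. Moreover, $\|\Theta-\mathrm{id}\|_{C^2(B_*)}\le C|R-\mathrm{Id}|$.

The push-forward $\Theta_*f=(f\cdot\nabla\Theta)\circ\Theta^{-1}$ preserves brackets. It and its inverse are uniformly bounded on $\mathcal H$, $\mathcal V$ and $D(A)$. Put
$$w=\Theta_*v,\qquad z=u-w,\qquad\delta=\|z\|+|R-\mathrm{Id}| .$$
Since $V_w=V_v$, we have $|V_u-V_v|+|\dot R|\le C\delta$.

*Step 2: the equation for $w$.* Let $g=-Av-\mathcal Nv\in L^2(0,T;\mathcal H)$ and $Z=\partial_t\Theta\circ\Theta^{-1}$. Differentiating $w\circ\Theta=v\cdot\nabla\Theta$ gives $w_t=\Theta_*v_t-[Z,w]$. So by (3.2),
$$D_tw=\Theta_*g+[Y,w],\qquad Y=\Theta_*V_v-Z-V_u .$$
The field $Y$ is solenoidal, and it is rigid on $\mathcal B$. By (3.4), outside $B_*$ it equals the constant $R\xi_v-\xi_u$. Thus the unbounded coefficients cancel, and $\|Y\|_{W^{1,\infty}}\le C\delta$. In particular, $D_tw\in L^2(0,T';\mathcal H)$.

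Let $\varphi=\Theta_*\phi\in\mathcal V$. Change variables by $\Theta$ in $(\Theta_*g,\varphi)$, $a(w,\varphi)$ and $N(w,\varphi)$. Outside the shell $B_*\setminus B_{r_0}$, the resulting expressions agree with those for $(g,\phi)$, $a(v,\phi)$ and $N(v,\phi)$. In the shell, the coefficients differ by $O(|R-\mathrm{Id}|)$. Since $(g,\phi)+a(v,\phi)+N(v,\phi)=0$, we obtain
$$\big|(D_tw,\varphi)+a(w,\varphi)+N(w,\varphi)\big|\le C\delta\,(1+\|g\|)\,\|\varphi\|_{H^1}.\tag{3.5}$$

*Step 3: relative energy.* Use the energy inequality for $u$, (2.10) for $w$, and Lemma 2.1 with $\varphi=w$. Together with (2.3), $N(u,u)=0$ and $\beta(V;V,V)=0$, they give
$$\tfrac12\|z(t)\|^2\le\int_0^t\Big[-a(u,z)-N(u,z)-(D_tw,z)+\tfrac12\beta(V;V_z,V_z)\Big].$$
We have $c(u,z)-c(w,z)=\int(z\cdot\nabla z)\cdot w$. So (2.3) gives
$$|N(u,z)-N(w,z)|\le C\|z\|^2+C\|z\|^{1/2}\|\nabla z\|_2^{3/2}.$$
Apply (3.5) with $\varphi=z$, and absorb the gradients into $a(z,z)$. Using also $|\dot R|\le C\delta$, we get
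$$\delta(t)^2\le C\int_0^t(1+\|g\|^2)\,\delta^2 .$$
By Gronwall's lemma, $\delta=0$ on $[0,T']$. Then $R=\mathrm{Id}$ there, so $T'=T$ and $u=w=v$. ∎

**Lemma 3.2.** *There is $c_0=c_0(\mathcal B,m,I)>0$ such that every nonzero $u_0\in\mathcal V$ has a strong solution on $[0,c_0\|\nabla u_0\|_2^{-4}]$.*

*Proof.* By [GS, Theorem 4.1], every datum in $\mathcal V$ has a strong solution on some interval $[0,T]$, $T>0$. It is unique by Theorem A(2). Let $[0,T^*)$ be its maximal interval.

By (3.3), $y=\|\nabla u\|_2^2$ satisfies $y'+\|Au\|^2\le Cy^3$. Hence $y\le2y(0)$ as long as $t\le c_0y(0)^{-2}$. If $T^*\le c_0y(0)^{-2}$, then $u\in L^\infty(0,T^*;\mathcal V)\cap L^2(0,T^*;D(A))$. By Lemma 2.3, $u$ has a limit in $\mathcal V$ at $T^*$ and can be continued. This is a contradiction. ∎

## 4. The strong energy inequality and the structure theorem

**Proof of Theorem A(1).**

*Step 1: approximation.* For $n\ge r_0$ and $w,u,\varphi\in\mathcal V$ let
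$$b_n(w,u,\varphi)=\int_\Omega\big[(w-\xi_w)\cdot\nabla u-\chi_nL_{\omega_w}u\big]\cdot\varphi+m(\omega_w\times\xi_u)\cdot\xi_\varphi+(\omega_u\times I\omega_w)\cdot\omega_\varphi .$$
The drift $w-\xi_w-\chi_n\omega_w\times x$ is solenoidal and vanishes on $\partial\Omega$. So $b_n$ is skew in $(u,\varphi)$. If $\varphi$ is supported in $B_n$, then
$$b_n(u,u,\varphi)=N(u,\varphi)-([V_u,u],\varphi).$$

Let $J_n=(1+A/n)^{-1}$. These operators are uniformly bounded on $\mathcal H$ and $\mathcal V$, and $\|u-J_nu\|\le n^{-1/2}\|\nabla u\|_2$. By (2.9), $\|J_nu\|_\infty\le C_n\|u\|$. Consider the problem
$$\frac d{dt}(u^n,\varphi)+a(u^n,\varphi)+b_n(J_nu^n,u^n,\varphi)=0\quad(\varphi\in\mathcal V),\qquad u^n(0)=u_0 .$$
By skewness, the nonlinearity is a bounded bilinear map $\mathcal H\times\mathcal H\to\mathcal V'$. The contraction principle gives a local solution in $C([0,T];\mathcal H)\cap L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')$. It is global, because
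$$\|u^n(t)\|^2+2\int_s^t\|\nabla u^n\|_2^2=\|u^n(s)\|^2 .\tag{4.1}$$

For $\varphi\in\mathcal V_c$, the derivative $\frac d{dt}(u^n,\varphi)$ is bounded in $L^{4/3}(0,T)$. The usual compactness argument gives a subsequence and a weakly continuous $u$ such that, for every $T$,

- $u^n(t)\rightharpoonup u(t)$ in $\mathcal H$ for all $t$;
- $u^n\rightharpoonup u$ in $L^2(0,T;\mathcal V)$;
- $u^n\to u$ and $J_nu^n\to u$ in $L^2(0,T;L^3_{\rm loc})$.

Hence $u$ is a weak solution. We will show that no energy escapes to infinity:
$$\lim_{\lambda\to\infty}\ \limsup_{n\to\infty}\ \sup_{t\le T}\int_{|x|>2\lambda}|u^n(t)|^2=0 .\tag{4.2}$$
Granting this, $u^n\to u$ in $L^2(0,T;\mathcal H)$. Along a further subsequence, $\|u^n(s)\|\to\|u(s)\|$ for a.e. $s$ and for $s=0$. Then (1.3) follows from (4.1) by lower semicontinuity.

*Step 2: a symmetric operator that measures the energy at infinity.* In this step $u$ is an arbitrary element of $\mathcal H$. Let $P$ be the Leray projector of $\mathbb R^3$. Define a solenoidal field $\hat u\in L^2$ by
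$$\int\hat u\cdot\Phi=\int u\cdot(\Phi-S\Phi)\qquad\text{for all solenoidal }\Phi\in L^2 .$$
Since $\|S\Phi\|_2\le C\|\Phi\|_{L^2(B_*)}$, we have $\hat u=u-Pf$, where $f$ is supported in $\overline{B_*}$ and $\|f\|_2\le C\|u\|$. The kernel of $P$ is homogeneous of degree $-3$, so
$$|\nabla^k(\hat u-u)|\le C\|u\|\,|x|^{-3-k}\qquad(|x|\ge4r_0,\ k=0,1).\tag{4.3}$$

Let $\lambda\ge4r_0$, $n\ge4\lambda$ and $\psi=1-\chi_\lambda$. Define
$$Gu=(1-S)P(\psi\hat u).$$
The field $Gu$ is solenoidal and vanishes on $B_{r_0}$. The operator $G$ is bounded on $\mathcal H$ and on $\mathcal V$. It is symmetric, because
$$(Gu,w)=\int\psi\,\hat u\cdot\hat w .$$

Write $P(\psi\hat u)=\psi\hat u-\nabla q$, where $q$ is the decaying solution of $\Delta q=\nabla\psi\cdot\hat u$. The right side is supported in $B_{2\lambda}$, has mean zero, and has $L^2$ norm at most $C\|u\|/\lambda$. Hence
$$\|\nabla^2q\|_2+\|\nabla q\|_6\le C\lambda^{-1}\|u\|,\qquad|q|\le C_\lambda\|u\|\,|x|^{-2}\quad(|x|\ge4\lambda).\tag{4.4}$$
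On $B_*$ we have $P(\psi\hat u)=-\nabla q$. So $\|SP(\psi\hat u)\|_{H^1}\le C\|u\|/\lambda$. Put $r=\psi(\hat u-u)-SP(\psi\hat u)$. Using (4.3), we obtain
$$Gu=\psi u-\nabla q+r,\qquad\|\nabla r\|_2\le C\lambda^{-1}\|u\|,\qquad\|(1+|x|)r\|_2\le C\lambda^{-1/2}\|u\| .\tag{4.5}$$

*Step 3: proof of (4.2).* Write $u=u^n$, $w=J_nu^n$ and $L=L_{\omega_w}$. By the symmetry of $G$,
$$\frac12\frac d{dt}\int\psi|\hat u|^2=-a(u,Gu)-\int\big((w-\xi_w)\cdot\nabla u\big)\cdot Gu+\int\chi_nLu\cdot Gu .$$
By (4.4) and (4.5), the first term is at most $C\lambda^{-1}\|u\|\|\nabla u\|_2$.

Integration by parts turns the second term into
$$\frac12\int|u|^2(w-\xi_w)\cdot\nabla\psi+\int u\cdot\big((w-\xi_w)\cdot\nabla\big)(r-\nabla q).$$
This is at most
$$C\lambda^{-1}\|u\|\,\big\||u|\,|w-\xi_w|\big\|_2\le C\lambda^{-1}\|u\|\,\|u\|_{H^1}^2 .$$

The third term splits according to (4.5). First, $\int\chi_n\psi\,Lu\cdot u=0$, because $\chi_n\psi$ is radial. Next,
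$$\Big|\int\chi_nLu\cdot r\Big|\le C\lambda^{-1/2}\|u\|^2\|u\|_{H^1}.$$
Finally, $Lu$ is solenoidal, so by (4.4)
$$\Big|\int\chi_nLu\cdot\nabla q\Big|=\Big|\int q\,Lu\cdot\nabla\chi_n\Big|\le C\|u\|\|u\|_{H^1}\|q\|_{L^2(|x|\ge n)}\le C_\lambda n^{-1/2}\|u\|^2\|u\|_{H^1}.$$

Integrating in time and using (4.1), we get
$$\sup_{t\le T}\int\psi|\hat u^n(t)|^2\le\int\psi|\hat u_0|^2+C(T,\|u_0\|)\big(\lambda^{-1/2}+C_\lambda n^{-1/2}\big).$$
With (4.3), this proves (4.2). ∎

**Proof of Theorem A(3).** Let $\Sigma$ be the set of $t\ge0$ that have no neighbourhood in $[0,\infty)$ on which $u$ is strong. It is closed.

For a.e. $s$, we have $u(s)\in\mathcal V$ and (1.3) holds from $s$. For such $s$, Lemma 3.2 and Theorem A(2) show that $u$ is strong on $[s,s+c_0\|\nabla u(s)\|_2^{-4}]$. (If $u(s)=0$, then $u$ vanishes afterwards.) The same holds for $s=0$ if $u_0\in\mathcal V$.

Consequently, if $t\in\Sigma$, then $\|\nabla u(s)\|_2^2\ge c_0^{1/2}(t-s)^{-1/2}$ for a.e. $s<t$. So
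$$2\sqrt{c_0r}\le\int_{t-r}^t\|\nabla u\|_2^2\qquad(0<r\le t).$$
Taking $r=t$ gives $t\le\|u_0\|^4/(16c_0)$.

Now let $0<r<\varepsilon$, and let $t_1,\dots,t_k$ be a maximal $r$-separated subset of $\Sigma\cap[\varepsilon,\infty)$. The intervals $(t_i-r,t_i)$ are disjoint. If $O_r$ is their union, then
$$2k\sqrt{c_0r}\le\int_{O_r}\|\nabla u\|_2^2 .$$
Thus $k\sqrt r$ is bounded, and $|O_r|=kr\to0$ as $r\to0$. The same inequality then gives $k\sqrt r\to0$. Since $k$ intervals of length $2r$ cover $\Sigma\cap[\varepsilon,\infty)$, this set has zero $\frac12$-dimensional measure. As $\varepsilon$ is arbitrary, so has $\Sigma$. ∎

## 5. Comparison with the heat flow

From now on $u$ is a fixed Leray solution, $V=V_u=\xi+\omega\times x$, and constants may depend on $u$. We denote by
$$v(t,y)=Q(t)\,u\big(t,Q(t)^T(y-h(t))\big)$$
the velocity in the inertial frame.

Since $\|\nabla u\|_2^2\le\|u\|\|Au\|$, the right side of (3.3) is at most $C(\|u_0\|\|\nabla u\|_2)^{1/2}\|Au\|^2$. Choose $T_0\ge1$ beyond $\Sigma$, with $\|\nabla u(T_0)\|_2$ sufficiently small. A continuity argument gives
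$$\tfrac d{dt}\|u\|^2+2\|\nabla u\|_2^2=0,\qquad\tfrac d{dt}\|\nabla u\|_2^2+\|Au\|^2\le0\qquad(t\ge T_0).$$
For $s\ge2T_0$ put $M=M(s)=\|u(s/2)\|$. This function is nonincreasing, and
$$\int_s^\infty\|\nabla u\|_2^2\le M^2,\qquad\int_s^\infty\|Au\|^2\le\|\nabla u(s)\|_2^2\le\frac{M^2}s,\qquad\int_{T_0}^\infty t\,\|Au\|^2\,dt<\infty .\tag{5.1}$$
Using $\|u\|_4^4\le C\|u\|\|\nabla u\|_2^3$ and (2.9), we deduce
$$\int_s^\infty\|u\|_4^4\le CM^4s^{-1/2},\qquad\int_s^\infty\|u\|_\infty^2\|\nabla u\|_2^2\le CM^4s^{-3/2}.\tag{5.2}$$

The following quantity controls $|\omega|$ and the reaction of the body on the fluid:
$$\gamma(t)=\|\nabla u\|_{L^2(B_*)}+\|Au\|_{L^2(B_*)}+\|u\|_\infty\|\nabla u\|_2+\big|(e^{\Delta}u(t))(0)-\xi(t)\big| .$$
The bounds (2.8) and (5.1) just fail to make it integrable. Subtracting the heat flow gains a power of $t$.

**Proposition 5.1.** *We have $\|u(t)\|\to0$. There is $T_1\ge T_0$ such that*
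$$\int_t^\infty\gamma\le Ct^{-1/4}\|u(t/6)\|\qquad(t\ge T_1).\tag{5.3}$$
*Moreover, as $s\to\infty$,*
$$\big|\dot h(3s)-(e^{2s\Delta}v(s))(h(3s))\big|\le o(1)\,s^{-3/4}\|u(s/2)\| .\tag{5.4}$$

*Proof.* Fix a large $s$. All constants are independent of $s$.

*Step 1: the comparison field.* For $t\ge s$, let $U$ be the body-frame version of $e^{(t-s)\Delta}v(s)$. Then $D_tU=\Delta U$ and $U(s)=u(s)$. By (5.1) and the standard heat estimates,
$$\int_s^{s+1}\|\nabla U\|_{H^1}^2\le\frac{CM^2}s,\qquad\|\nabla U(t)\|_{W^{1,\infty}}\le CMs^{-1/2}(t-s)^{-3/4}\quad(t\ge s+1).\tag{5.5}$$

The field $\tilde U=U-EU$ is solenoidal, lies in $H^2(\mathbb R^3)$ for $t>s$, and is constant near $\mathcal B$. Hence $A\tilde U=-\Delta\tilde U$. By (3.2), $z=u-\tilde U$ satisfies
$$D_tz=-Az-\mathcal Nu-\rho,\qquad z(s)=Eu(s),$$
where $\rho=D_t\tilde U+A\tilde U=\Delta EU-D_tEU\in\mathcal H$. The residual $\rho$ is supported in $B_*$, and $\|\rho\|\le C\|\nabla U\|_{H^1(B_*)}$ by (2.6). Therefore
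$$\|z(s)\|^2+\int_s^\infty\|\rho\|^2\le\frac{CM^2}s,\qquad\int_{2s}^\infty\|\rho\|^2+s\sup_{t\ge2s}\|\rho\|^2\le CM^2s^{-3/2}.\tag{5.6}$$

*Step 2: the $L^2$ estimate.* Apply (2.10). We have $|(\rho,z)|\le C\|\rho\|\|\nabla z\|_2$. Also,
$$|\beta(V;V_z,V_z)|\le C\|\nabla u\|_2\|\nabla z\|_2^2,$$
and this term is absorbed when $s$ is large. With (2.4) we get
$$\tfrac d{dt}\|z\|^2+\|\nabla z\|_2^2\le C\big(\|u\|_4^4+\|\rho\|^2\big).$$
Put $\kappa=M+s^{-1/4}$. By (5.2) and (5.6),
$$\sup_{t\ge s}\|z\|^2+\int_s^\infty\|\nabla z\|_2^2\le C\kappa^2M^2s^{-1/2}.\tag{5.7}$$
Since $\|\tilde U(t)\|\le C\|U(t)\|_2\to0$ as $t\to\infty$, we obtain $\limsup_{t\to\infty}\|u(t)\|^2\le Cs^{-1/2}$. As $s$ is arbitrary, $\|u(t)\|\to0$. In particular $\kappa\to0$ as $s\to\infty$, and we may assume $\kappa\le1$.

*Step 3: the $H^1$ estimate.* By (2.11) and (3.1),
$$\tfrac d{dt}\|\nabla z\|_2^2+\|Az\|^2\le C\big(|V|^2\|\nabla z\|_2^2+\|u\|_\infty^2\|\nabla u\|_2^2+\|\rho\|^2\big),\tag{5.8}$$
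and $\int_0^\infty|V|^2<\infty$.

By (5.7), there is $s'\in[3s-\kappa s,3s]$ with $\|\nabla z(s')\|_2^2\le C\kappa M^2s^{-3/2}$. Apply Gronwall's lemma to (5.8), first on $[s',3s]$ and then on $[3s,\infty)$. Using (5.2), (5.6) and $M^2\le\kappa$, we find
$$\|\nabla z(3s)\|_2^2\le C\kappa M^2s^{-3/2},\qquad\int_{3s}^\infty\|Az\|^2\le CM^2s^{-3/2}.\tag{5.9}$$

*Step 4: conclusion.* We have $u=z+U-EU$ and $\xi=\xi_z+\bar U$. Morrey's inequality and $|\omega_z|\le C\|\nabla z\|_6$ give
$$|z(x)-\xi_z|\le C(1+|x|)^{1/2}\|\nabla z\|_6 .$$
So $|(e^\Delta z)(0)-\xi_z|\le C\|\nabla z\|_6$. The homogeneous estimate (2.8) now yields
$$\gamma\le C\big(\|Az\|+\|\nabla U\|_{W^{1,\infty}}+\|u\|_\infty\|\nabla u\|_2\big).$$
By (5.2), (5.5) and (5.9), $\int_{3s}^{6s}\gamma^2\le CM^2s^{-3/2}$. Hence $\int_{3s}^{6s}\gamma\le CM(s)s^{-1/4}$. Summing this bound over $s,2s,4s,\dots$ proves (5.3).

At time $t=3s$, (5.5) and (5.9) give
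$$|\xi-U(t,0)|\le C\|\nabla z\|_2+C\|\nabla U\|_\infty\le C\kappa^{1/2}Ms^{-3/4}.$$
This is (5.4), written in the body frame. ∎

Since $|\omega|\le C\gamma$, Proposition 5.1 proves the assertions of Theorem B about the energy and the rotation.

## 6. The trajectory of the centre of mass

### 6.1 A whole-space Duhamel formula

**Lemma 6.1.** *Let $T_1\le T\le t$, let $\phi\in H^4(\mathbb R^3)$ be solenoidal, and put $\Phi(\tau)=e^{(t-\tau)\Delta}\phi$. Then*
$$\int v(t)\cdot\phi=\int u_0\cdot\Phi(0)+\mu_0\cdot\Phi(0,0)+\int_0^tc(v,\Phi)\,d\tau+\mathcal R,\tag{6.1}$$
*where $\mu_0=m\xi_{u_0}-\int_{\mathcal B}u_0$ and*
$$|\mathcal R|\le C_T\|\nabla\Phi(T)\|_{W^{1,\infty}}+C\|u(T)\|\,\|\Phi(T)\|_\infty+C\int_T^t\gamma(\tau)\|\Phi(\tau)\|_{W^{1,\infty}}\,d\tau .\tag{6.2}$$
*The constants do not depend on $t$ or $\phi$, and $C$ does not depend on $T$.*

*Proof.* Let $\Psi$ be the body-frame version of $\Phi$, so that $D_\tau\Psi=-\Delta\Psi$.

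*The interval $[0,T]$.* Apply Lemma 2.1 with $\varphi=\Psi-E\Psi$. By (2.6) and the identity $-\int u\cdot\Delta\Psi=\int\nabla u:\nabla\Psi$,
$$\big|(u,D_\tau\varphi)-a(u,\varphi)+c(u,\varphi)-c(u,\Psi)\big|\le C\big(\|u\|_{H^1}+\|u\|_4^2\big)\|\nabla\Psi\|_{H^1(B_*)} .$$
Put $\mu=m\xi-\int_{\mathcal B}u$. Since $\varphi=\bar\Psi$ on $\mathcal B$,
$$(u,\varphi)=\int u\cdot\varphi+\mu\cdot\bar\Psi=\int u\cdot\Psi+\mu\cdot\Psi(\tau,0)+O(\|\nabla\Psi\|_\infty).$$
For $\tau\le T$ we have $\|\nabla\Phi(\tau)\|_{W^{1,\infty}}\le\|\nabla\Phi(T)\|_{W^{1,\infty}}$. Also $|\mu(T)|\le C\|u(T)\|$. So this interval produces the term $\mu_0\cdot\Phi(0,0)$ and the first two terms of (6.2).

*The interval $[T,t]$.* Here $u$ is strong. By (3.2),
$$\frac d{d\tau}\int v\cdot\Phi=c(v,\Phi)+F(\Psi),$$
where
$$F(\Psi)=-\int(Au+\mathcal Nu)\cdot\Psi+\int\nabla u:\nabla\Psi+\int(u\cdot\nabla u)\cdot\Psi .$$
By the definitions of $A$ and $\mathcal N$, the functional $F$ vanishes on solenoidal $H^1$ fields that are zero on $\mathcal B$. Hence $F(\Psi)=F(S\Psi)$, and so $|F(\Psi)|\le C\gamma\|\Psi\|_{H^1(B_*)}$. This gives the last term of (6.2). ∎

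Let $\Gamma(t,x)$ be the Oseen tensor, that is, the kernel of $Pe^{t\Delta}$. It is symmetric and even in $x$, and
$$|\nabla^k\Gamma(t,x)|\le C_k(\sqrt t+|x|)^{-3-k},\qquad\Gamma(t,0)=\tfrac23(4\pi t)^{-3/2}\,\mathrm{Id}.\tag{6.3}$$
The bound is classical; see [T, Chapter 5]. The value at $x=0$ follows because the symbol of $P$ has spherical mean $\frac23\mathrm{Id}$. We write $W(t)=e^{t\Delta}u_0$.

### 6.2 End of the proof of Theorem B

Apply Lemma 6.1 with $T=T_1$ and $\phi=\Gamma(1,\cdot-h(t))e$, where $|e|=1$. The left side of (6.1) is $e\cdot(e^\Delta v(t))(h(t))$. It differs from $e\cdot\dot h(t)$ by at most $\gamma(t)$. So for $t\ge T_1$,
$$
\begin{aligned}
|\dot h(t)-W(t+1,h(t))|\le{}&\gamma(t)+\frac C{(t+1-T_1)^{3/2}}+C\int_{T_1}^t\frac{\gamma(\tau)\,d\tau}{(t+1-\tau)^{3/2}}\\
&+C\int_0^t\!\!\int\frac{|v(\tau,y)|^2\,dy\,d\tau}{(\sqrt{t+1-\tau}+|y-h(t)|)^4}.
\end{aligned}
$$
The first three terms are integrable on $(T_1,\infty)$, by (5.3).

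For the last term, note that $\xi\in L^2(0,\infty)$, so $|h(t)-h(\tau)|\le C\sqrt{t-\tau}$. We may therefore replace $h(t)$ by $h(\tau)$ in the denominator. Integrate in $t$, using $\int_0^\infty(\sqrt\sigma+r)^{-4}d\sigma=1/(3r^2)$. By Hardy's inequality the result is at most
$$C\int_0^\infty\!\!\int\frac{|v(\tau,y)|^2}{|y-h(\tau)|^2}\,dy\,d\tau\le C\int_0^\infty\|\nabla u\|_2^2<\infty .$$

It remains to replace $W(t+1,h(t))$ by $W(t,0)$. We have
$$|W(t+1,h(t))-W(t,0)|\le Ct^{-7/4}+|h(t)|\,\|\nabla W(t)\|_\infty\le Ct^{-7/4}+Ct^{-3/4}|h(t)|\,\|\nabla W(t/2)\|_2 .$$
The factor $\|\nabla W(t/2)\|_2$ is square integrable in time. The one-dimensional Hardy inequality gives
$$\int_0^\infty t^{-3/2}|h|^2\,dt\le16\int_0^\infty t^{1/2}|\xi|^2\,dt .$$
The right side is finite by (5.1), since $\xi$ is bounded and $|\xi|^2\le C\|\nabla u\|_2\|Au\|$ for $t\ge T_0$. Thus $\dot h-W(\cdot,0)\in L^1(T_1,\infty)$.

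On $(0,T_1)$, $\dot h$ is bounded and $|W(t,0)|\le Ct^{-3/4}$. The theorem follows. ∎

### 6.3 Proof of Corollary C

Let $g_\tau$ be the heat kernel. Put $\Lambda_tu_0=\int_0^t(e^{\tau\Delta}u_0)(0)\,d\tau$. This is a bounded linear map $\mathcal H\to\mathbb R^3$.

(1) This follows from Theorem B and the identity $\int_0^\infty g_\tau(x)\,d\tau=1/(4\pi|x|)$.

For the other parts, take a nonzero radial $\eta\ge0$ in $C_c^\infty(\{1<|x|<2\})$. For $e\in\mathbb R^3$ set $\phi_e=\operatorname{curl}(\eta\,e\times x)$. Integration by parts gives
$$(e^{\tau\Delta}\phi_e)(0)=\Big(\frac1{3\tau}\int g_\tau\,\eta\,|x|^2\Big)e,$$
which is a positive multiple of $e$. Normalize $\eta$ so that $\Lambda_1\phi_e=e$. For $t\ge r_0^2$, the field $\phi_e^t=t^{-1}\phi_e(\cdot/\sqrt t)$ lies in $\mathcal V_c$, and
$$\Lambda_t\phi_e^t=e,\qquad\|\phi_e^t\|_{H^1}\le C|e|\,t^{-1/4},\qquad\|\phi_e^t\|_{3/2}=\|\phi_e\|_{3/2}.$$

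(2) Let $|e|=1$ and $u_0=\sum_{j\ge j_0}j^{-1}\phi_e^{4^j}$. The summands have disjoint supports. So $u_0$ is smooth, and it is as small as we please in $H^1\cap L^{3/2}$ when $j_0$ is large. Moreover,
$$e\cdot\Lambda_tu_0\ge\sum_{j\ge j_0,\ 4^j\le t}\frac1j\longrightarrow\infty .$$
Now apply (1.4).

(3) For $y\in\mathbb Q^3$ and $k\in\mathbb N$, the set
$$O_{y,k}=\{u_0\in\mathcal H:\ |\Lambda_tu_0-y|<1/k\text{ for some }t>k\}$$
is open. It is also dense. Indeed, if $u_0\in\mathcal V_c$, then $e(t)=y-\Lambda_tu_0$ is bounded. The field $u_0+\phi^t_{e(t)}$ is mapped to $y$ by $\Lambda_t$, and it tends to $u_0$ as $t\to\infty$.

By Baire's theorem, the intersection of these sets is a dense $G_\delta$. For $u_0$ in it, every point of $\mathbb R^3$ is a limit point of $\Lambda_tu_0$ as $t\to\infty$. By (1.4), the same holds for $h(t)$. ∎

### 6.4 Proof of Theorem D

*The rates.* Fix $\varepsilon\in(0,1)$. Apply Lemma 6.1 with $T=T_1$ and $\phi=e^{\varepsilon t\Delta}\phi_0$, where $\phi_0$ is solenoidal and $\|\phi_0\|_2=1$. For large $t$ and all $\tau\le t$,
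$$\|\Phi(\tau)\|_{W^{2,\infty}}\le C_\varepsilon t^{-3/4},\qquad\|\nabla\Phi(\tau)\|_\infty\le C_\varepsilon t^{-5/4}.$$
Since $\gamma$ is integrable and $\alpha\le3/4$, we obtain
$$\|e^{\varepsilon t\Delta}v(t)\|_2\le C_\varepsilon\Big(t^{-\alpha}+t^{-5/4}\int_0^t\|u\|^2\Big).$$
On the other hand, (5.1) gives
$$\|v(t)-e^{\varepsilon t\Delta}v(t)\|_2\le\sqrt{\varepsilon t}\,\|\nabla u(t)\|_2\le\sqrt\varepsilon\,\|u(t/2)\| .$$
Choosing $\varepsilon$ small, we find that for large $t$
$$\|u(t)\|\le\tfrac14\|u(t/2)\|+C\Big(t^{-\alpha}+t^{-5/4}\int_0^t\|u\|^2\Big).\tag{6.4}$$

Suppose that $\|u(t)\|=O(t^{-\theta})$ with $0\le\theta\le\alpha$. Then the bracket in (6.4) is $O(t^{-\theta'})$, where $\theta'=\min(\alpha,\theta+\frac14)$. So $f(t)=t^{\theta'}\|u(t)\|$ satisfies $f(t)\le\frac12f(t/2)+C$ for large $t$, and is therefore bounded. Starting from $\theta=0$, three steps give $\|u(t)\|=O(t^{-\alpha})$.

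The rate for $\omega$ now follows from (5.3). The rate for $\dot h$ follows from (5.4) and $\|e^{2s\Delta}v(s)\|_\infty\le Cs^{-3/4}\|u(s)\|$.

*The tail.* Let $\alpha=3/4$. Then $h$ is bounded and $\int_0^\infty\|u\|^2<\infty$. Put $t=3s$. Apply Lemma 6.1 with final time $s$, a fixed $T\ge T_1$, and $\phi=\Gamma(2s,\cdot-h(t))e$, where $|e|=1$. Thus
$$\Phi(\tau)=\Gamma(t-\tau,\cdot-h(t))e,\qquad t-\tau\ge2t/3 .$$
The terms of (6.1) behave as follows.

- By (5.4), the left side is $e\cdot\dot h(t)+o(t^{-3/2})$.
- Since $\|\nabla W(t)\|_\infty=O(t^{-2})$, the first term on the right is $e\cdot W(t,0)+O(t^{-2})$.
- By (6.3), the second term is $\frac23(4\pi t)^{-3/2}\mu_0\cdot e+O(t^{-2})$.
- The nonlinear term is at most $Ct^{-2}\int_0^\infty\|u\|^2$ in absolute value.
- By (6.2), $\limsup_{t\to\infty}t^{3/2}|\mathcal R|\le C\big(\|u(T)\|+\int_T^\infty\gamma\big)$.

The last bound tends to zero as $T\to\infty$. This proves (1.5).

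Finally, let $u_0\in L^1$. Then $\alpha=3/4$ is admissible. Since $u_0$ is solenoidal, $\int u_0=0$. Hence $W(t,0)=o(t^{-3/2})$ by dominated convergence, and $\mu_0=m\xi_{u_0}+\int_\Omega u_0$. The last formula of the theorem follows. ∎

## References

[AW] B. J. Alder, T. E. Wainwright, *Decay of the velocity autocorrelation function*, Phys. Rev. A 1 (1970).

[CT] P. Cumsille, T. Takahashi, *Wellposedness for the system modelling the motion of a rigid body of arbitrary form in an incompressible viscous fluid*, Czechoslovak Math. J. 58 (2008), 961–992.

[EMT] S. Ervedoza, D. Maity, M. Tucsnak, *Large time behaviour for the motion of a solid in a viscous incompressible fluid*, Math. Ann. 385 (2023).

[G1] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer, 2011.

[G2] G. P. Galdi, *Large-time behavior of a rigid body of arbitrary shape in a viscous fluid under the action of prescribed forces and torques*, J. Math. Fluid Mech. 25 (2023), 43.

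[GM] G. P. Galdi, P. Maremonti, *On the asymptotic behavior in time of the kinetic energy in a rigid body–liquid problem*, arXiv:2402.07780.

[GS] G. P. Galdi, A. L. Silvestre, *Strong solutions to the problem of motion of a rigid body in a Navier–Stokes liquid under the action of prescribed forces and torques*, in: Nonlinear Problems in Mathematical Physics and Related Topics I, Kluwer/Plenum, 2002.

[GlS] O. Glass, F. Sueur, *Uniqueness results for weak solutions of two-dimensional fluid–solid systems*, Arch. Ration. Mech. Anal. 218 (2015).

[HM] E. H. Hauge, A. Martin-Löf, *Fluctuating hydrodynamics and Brownian motion*, J. Stat. Phys. 7 (1973).

[IW] A. Inoue, M. Wakimoto, *On existence of solutions of the Navier–Stokes equation in a time dependent domain*, J. Fac. Sci. Univ. Tokyo Sect. IA 24 (1977).

[L] J. Leray, *Sur le mouvement d'un liquide visqueux emplissant l'espace*, Acta Math. 63 (1934).

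[MT] D. Maity, M. Tucsnak, *Motion of rigid bodies of arbitrary shape in a viscous incompressible fluid: wellposedness and large time behaviour*, J. Math. Fluid Mech. 25 (2023).

[MP1] P. Maremonti, F. Palma, *The motion of a rigid body in a viscous fluid: new results for strong solutions, uniqueness and integrability properties*, arXiv:2507.11105.

[MP2] P. Maremonti, F. Palma, *On the interaction between a rigid-body and a viscous-fluid: existence of a weak solution and a suitable Théorème de Structure*, arXiv:2602.11787.

[MS] T. Miyakawa, H. Sohr, *On energy inequality, smoothness and large time behavior in $L^2$ for weak solutions of the Navier–Stokes equations in exterior domains*, Math. Z. 199 (1988).

[MNR] B. Muha, Š. Nečasová, A. Radošević, *A uniqueness result for 3D incompressible fluid-rigid body interaction problem*, arXiv:1904.05102.

[Sch] V. Scheffer, *Turbulence and Hausdorff dimension*, in: Lecture Notes in Math. 565, Springer, 1976.

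[Sb] M. E. Schonbek, *$L^2$ decay for weak solutions of the Navier–Stokes equations*, Arch. Rational Mech. Anal. 88 (1985).

[Se] D. Serre, *Chute libre d'un solide dans un fluide visqueux incompressible. Existence*, Japan J. Appl. Math. 4 (1987).

[T] T.-P. Tsai, *Lectures on Navier–Stokes Equations*, Grad. Stud. Math. 192, Amer. Math. Soc., 2018.

[W] M. Wiegner, *Decay results for weak solutions of the Navier–Stokes equations on $\mathbb R^n$*, J. London Math. Soc. 35 (1987).
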